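\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,mathtools}
\usepackage[all]{xy}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\uM}{\underline{M}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uH}{\underline{H}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\defeq}{\vcentcolon=}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
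\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title[Higher Homotopy of Symmetric Powers and Norms]{Higher Homotopy Groups of Symmetric Powers and Norms of Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we extend to all degrees Ullman's description of the zeroth homotopy of symmetric powers, norms and indexed smash powers of Eilenberg MacLane spectra. His generators and relations are the vertices and edges of an explicit simplicial groupoid, whose $K$-theory is the entire $G$-spectrum. We derive a chain complex whose homology, with its Steenrod operations, gives every homotopy Mackey functor at a prime $p$ not dividing the exponent of the symmetric power or the index of the norm. At the other primes it gives those in degrees below $2p-3$. The condition on $p$ is always necessary, and the range is sharp for every norm. Finally, we show that each positive $p$-primary stable stem is a direct summand of a homotopy group of the norm of $\HH\Fp$ to a large elementary abelian $p$-group.
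\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group. We consider two constructions on equivariant spectra. The first is the derived symmetric power
\begin{align*}
\PP^n(Y) \defeq Y^{\wedge n}/\Sigma_n, \qquad n \geq 1.
\end{align*}
The second is the multiplicative push forward along a nonempty finite $G$-set $T \cong \coprod_j G/H_j$. It takes a spectrum over $T$, which amounts to an $H_j$-spectrum $Y_j$ for each $j$, to
\begin{align*}
N^T(Y) \defeq \textstyle\bigwedge_j N_{H_j}^G Y_j.
\end{align*}
For $T = G/H$ this is the norm of~\cite{HHR}, and on a constant diagram it is the smash power $Y^{\wedge T}$. Throughout, $F$ denotes either $\PP^n$ or $N^T$, and $\uM$ denotes a Mackey functor over $G$ or over $T$, accordingly. Our subject is the $G$-spectrum $F(\HH\uM)$, where $\HH\uM$ is the Eilenberg MacLane spectrum.

Ullman~\cite{Ull} computed $\upi_0 F(\HH\uM)$. To state his result, say that a map $U \to V$ of finite $G$-sets has \emph{type $\PP^n$} if its fibers have $n$ elements, and \emph{type $N^T$} if it is equipped with an isomorphism $U \cong V \times T$ over $V$. Given maps $W \xrightarrow{k} U \to V$, let $D$ be the $G$-set of pairs $(v,x)$, where $v \in V$ and $x$ is a section of $k$ over the fiber of $v$. With $e$ the evaluation map, we call
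\begin{align}\label{eq:exp}
\xymatrix{
D \times_V U \ar[d]_-{e} \ar[rr] && D \ar[d] \\
W \ar[r]_-{k} & U \ar[r] & V }
\end{align}
and any diagram isomorphic to it \emph{exponential}.

\begin{thm}\label{thm:ullman}
\textup{[Theorems 6.2--6.4 and 8.8 of~\cite{Ull}]} For a finite $G$-set $X$, the group $\upi_0 F(\HH\uM)(X)$ has the following presentation. The generators are the isomorphism classes of pairs $(U \to V \to X, u)$ with $U \to V$ of type $F$ and $u \in \uM(U)$. The relations say that disjoint union is addition, and that
\begin{align*}
(U \to V \to X, t_k w) = (D \times_V U \to D \to X, r_e w)
\end{align*}
for each diagram~\eqref{eq:exp} and each $w \in \uM(W)$.
\end{thm}

Degree zero is by now well understood. The norm of Mackey functors is a left Kan extension (Hoyer~\cite{Hoy}; compare Bouc's earlier tensor induction~\cite{Bou}). Hill and Mazur~\cite{HM} give formulas for cyclic $p$-groups, and Read~\cite{Rea} describes norms from the trivial group by Witt vectors. The calculations known to us in positive degrees concern particular groups and coefficients. Already $N_e^{C_2}\HH\mathbb{F}_2$ is difficult; see Hahn and Wilson~\cite{HW} and Meier, Shi and Zeng~\cite{MSZ}.

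The closest general result is the homotopical form of the Kan extension formula, due to Cnossen, Haugseng, Lenz and Linskens. Let $\Span(T)$ be the $(2,1)$-category of spans of finite $G$-sets over $T$. Spectra over $T$ are the product preserving presheaves of spectra on $\Span(T)$ (see~\cite{GM}). Hence a product preserving presheaf of spaces $Y$ gives a spectrum $\KK Y$ over $T$, whose value at $X$ is the Segal $K$-theory~\cite{Seg} of the $E_\infty$-space $Y(X)$. For example, $\KK\uM = \HH\uM$. The functor sending $Z \to T$ to its $G$-set of sections preserves pullbacks, so it induces $\Pi : \Span(T) \to \Span(\ast)$. Theorem~A of~\cite{CHLL} identifies the norms of connective spectra with Day convolution norms. We use it in the following form (see also Section~9 of~\cite{BH}).

\begin{thm}\label{thm:chll}
\textup{[\cite{CHLL}]} If $Y$ is a product preserving presheaf of spaces on $\Span(T)$, then its left Kan extension $\Pi_! Y$ preserves products, and there is a natural equivalence $N^T \KK Y \simeq \KK \Pi_! Y$.
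\end{thm}

In Section~\ref{sec:flags} we define a simplicial groupoid $\EE^F_\bullet(\uM)(X)$ in terms of finite $G$-sets and elements of $\uM$. Its vertices and edges are the generators and the exponential relations of Theorem~\ref{thm:ullman}. In Section~\ref{sec:model} we combine Theorem~\ref{thm:chll} with a bar construction argument to prove that
\begin{align*}
F(\HH\uM) \simeq |\KK\EE^F_\bullet(\uM)|.
\end{align*}
This is Theorem~\ref{thm:model}. It describes $\upi_i F(\HH\uM)$ for every $i$, and the case $i = 0$ is Theorem~\ref{thm:ullman}.

Next we ask when $K$-theory can be replaced by the homology of a chain complex. The answer depends on the \emph{index} $d(F)$. We put $d(\PP^n) = n$, and let $d(N^T)$ be the greatest common divisor of the sizes of the orbits of $T$, so that $d(N_H^G) = [G:H]$. In Section~\ref{sec:chain} we write down a chain complex, with homology Mackey functors $\uH_i^F(\uM)$, and a natural map
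\begin{align*}
h : \upi_i F(\HH\uM) \to \uH^F_i(\uM).
\end{align*}
After localizing at a prime $p$, this is an isomorphism for $i < 2p-3$. If $p \nmid d(F)$ it is naturally split injective for \emph{all} $i$, and its image is cut out by the Steenrod operations. See Theorem~\ref{thm:algebraic}. The order of $G$ need not be prime to $p$.

In Section~\ref{sec:sharp} we show that these conditions are sharp. Whenever $p \mid d(F)$, some fixed point spectrum of some $F(\HH\uM)$ does not have the $p$-local homotopy type of any chain complex. For all norms and smash powers with $p \mid d(F)$, and for symmetric powers when $p$ also divides $|G|$, the map $h$ can have a kernel in degree $2p-3$. This is Theorem~\ref{thm:sharp}.

Finally, Section~\ref{sec:stems} shows what lies beyond the algebraic range. For each $k$ and all large $r$, the unit map
\begin{align*}
\pi_i(S)_{(p)} \to \pi_i^{Q} N_e^{Q} \HH\Fp, \qquad Q = (C_p)^r,
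\end{align*}
is split injective for $0 < i \leq k$. Theorem~\ref{thm:stems} proves this together with its analogue for equivariant stable stems. Thus any description of the higher homotopy groups of these norms, or of these symmetric powers, that is valid for all $G$ must contain the stable homotopy groups of spheres.

We work in $\infty$-categories of genuine equivariant spectra, so all constructions, limits and colimits are derived. For a $G$-spectrum $Y$ and a finite $G$-set $X$ we write $Y(X)$ for the spectrum of $G$-maps $\Sigma^\infty X_+ \to Y$; thus $Y(G/H) = Y^H$. An ordinary spectrum, such as $\HH\ZZ$, is regarded as a $G$-spectrum by inflation. We write $S$ for the sphere spectrum, $\uA$ for the Burnside Mackey functor and $\Fin_G$ for the category of finite $G$-sets. Finite sets are taken to be hereditarily finite, so that our groupoids are small.

\section{Flags of Exponential Diagrams}\label{sec:flags}

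In this section we construct the simplicial groupoid. A relation in Theorem~\ref{thm:ullman} comes from one map $W \to U$, so an $s$-simplex should come from a string of $s$ maps. To make the simplicial identities hold strictly we record all the associated exponential diagrams, much as Waldhausen's $S_\bullet$-construction records all subquotients.

\begin{definition}\label{def:flag}
An \emph{$s$-flag} is a commutative diagram in $\Fin_G$ with objects $V_a$ and $U_{ab}$ for $0 \leq a \leq b \leq s$, maps $U_{ab} \to V_a$, and maps $V_{a'} \to V_a$ and $U_{a'b'} \to U_{ab}$ for $a \leq a'$ and $b \leq b'$, such that
\begin{enumerate}[(i)]
\item the map $U_{a'b'} \to U_{a'b} \times_{U_{ab}} U_{ab'}$ is bijective for $a \leq a' \leq b \leq b'$, and
\item the diagram below is exponential for $a \leq b$.
\begin{align*}
\xymatrix{
U_{bb} \ar[d] \ar[rr] && V_b \ar[d] \\
U_{ab} \ar[r] & U_{aa} \ar[r] & V_a }
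\end{align*}
\end{enumerate}
\end{definition}

For example, a $2$-flag has the following shape.
\begin{align*}
\xymatrix@R=1.2pc{
U_{22} \ar[d] \ar[rrr] &&& V_2 \ar[d] \\
U_{12} \ar[d] \ar[r] & U_{11} \ar[d] \ar[rr] && V_1 \ar[d] \\
U_{02} \ar[r] & U_{01} \ar[r] & U_{00} \ar[r] & V_0 }
\end{align*}

\begin{lem}\label{lem:row}
Passage to the bottom row is an equivalence from the groupoid of $s$-flags to the groupoid of strings $U_s \to \dots \to U_0 \to V$ in $\Fin_G$.
\end{lem}
\begin{proof}
Given a string, let $I_v$ be the fiber of $U_0$ over $v \in V$, and put
\begin{align*}
V_a &\defeq \{ (v,x) : v \in V,\ x : I_v \to U_a \text{ is a section of } U_a \to U_0 \}, \\
U_{ab} &\defeq \{ (v,x,y) \in V_a \times U_b : \text{the image of $y$ in $U_a$ lies in } x(I_v) \}.
\end{align*}
The structure maps push $x$ and $y$ down the string. Condition (i) is immediate. The fiber of $U_{aa}$ over $(v,x)$ is $x(I_v)$, and a section of $U_{ab} \to U_{aa}$ over it is a lift of $x$ to $U_b$. This gives (ii).

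Conversely, consider any flag with the given bottom row. Condition (ii) with $a = 0$ identifies $V_b$ and $U_{bb}$ with the sets above, and (i) gives $U_{ab} \cong U_{aa} \times_{U_{0a}} U_{0b}$. Since the diagram commutes, these bijections respect all the structure maps. They form the only isomorphism of flags that is the identity on the bottom row.
\end{proof}

A flag \emph{of type $F$ over $X$} is a flag in which $U_{00} \to V_0$ has type $F$, together with a map $V_0 \to X$. Each $U_{aa} \to V_a$ then has type $F$, being a pullback of $U_{00} \to V_0$. When $F = N^T$, all the $U_{ab}$ are $G$-sets over $T$.

\begin{definition}\label{def:E}
We let $\EE^F_s(\uM)(X)$ be the groupoid of pairs $(\sigma,u)$, where $\sigma$ is an $s$-flag of type $F$ over $X$ and $u \in \uM(U_{0s})$. We call $u$ the \emph{label}. The morphisms are the isomorphisms of flags that preserve all of this data.
\end{definition}

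For $\alpha : [r] \to [s]$ in $\Delta$, let $\alpha^*\sigma$ be the $r$-flag with entries $V_{\alpha(a)}$ and $U_{\alpha(a)\alpha(b)}$. We label it by restricting $u$ along the right leg, and then transferring along the left leg, of the span
\begin{align}\label{eq:lambda}
U_{\alpha(0)\alpha(r)} \longleftarrow U_{\alpha(0)s} \longrightarrow U_{0s}.
\end{align}
For $\beta : [q] \to [r]$, condition (i) gives
\begin{align*}
U_{\alpha\beta(0)s} \cong U_{\alpha\beta(0)\alpha(r)} \times_{U_{\alpha(0)\alpha(r)}} U_{\alpha(0)s}.
\end{align*}
Hence the spans for $\alpha$ and $\beta$ compose to the span for $\alpha\beta$, and $\EE^F_\bullet(\uM)(X)$ is a simplicial groupoid.

A span $X' \leftarrow X'' \to X$ acts by pulling the whole flag back to $X''$, restricting the label, and composing with $X'' \to X'$. Exponential diagrams are stable under pullback, so the result is a flag, and this action commutes with the simplicial operators. A flag over a disjoint union is a pair of flags. Thus $\EE^F_\bullet(\uM)$ is a simplicial object in product preserving presheaves on $\Span(\ast)$. The resulting symmetric monoidal structure on $\EE^F_s(\uM)(X)$ is disjoint union.

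Each simplicial level is free, in the following sense. Regard a $G$-space $B$ as a presheaf on $\Fin_G$ taking coproducts to products. Let $PB(X)$ be the space of pairs $(V \to X, b \in B(V))$, that is, the colimit of $B(V)$ over the groupoid of finite $G$-sets $V$ over $X$. Then
\begin{align}\label{eq:free}
\EE_s^F(\uM) \simeq PB_s,
\end{align}
where $B_s(V)$ is the groupoid of labelled $s$-flags of type $F$ with an isomorphism $V_0 \cong V$. We recall the equivariant Barratt--Priddy--Quillen theorem.

\begin{lem}\label{lem:bpq}
There is a natural equivalence $\KK PB \simeq \Sigma^\infty B_+$.
\end{lem}
\begin{proof}
Every span factors, uniquely up to unique isomorphism, as a backward map followed by a forward map. Hence $PB$ is the left Kan extension of $B$ along $\Fin_G \to \Span(\ast)$, and $P$ is left adjoint to the functor that forgets transfers. It follows that $\KK P$ is left adjoint to $\Omega^\infty$.
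\end{proof}

\section{Norms and Symmetric Powers in All Degrees}\label{sec:model}

In this section we identify the $K$-theory of $\EE^F_\bullet(\uM)$. We treat $N^T$ first, and deduce the case of symmetric powers from it.

\begin{prop}\label{prop:kan}
There is a natural equivalence $|\EE^{N^T}_\bullet(\uM)| \simeq \Pi_! \uM$ of presheaves on $\Span(\ast)$.
\end{prop}
\begin{proof}
We first allow labels in an arbitrary presheaf of spaces $Y$ on $\Span(T)$. As $[s]$ and $X$ vary, the unlabelled flags of type $N^T$ form a $(2,1)$-category fibered in groupoids over $\Delta \times \Span(\ast)$. The assignment $\sigma \mapsto U_{0s}$ is a functor from this category to $\Span(T)$, by means of the spans~\eqref{eq:lambda} and the projections $X'' \times_X U_{0s} \to U_{0s}$. Pulling $Y$ back and taking colimits over the fibers gives a simplicial presheaf $\EE_\bullet(Y)$. For $Y = \uM$ this is Definition~\ref{def:E}. The functor $Y \mapsto |\EE_\bullet(Y)|$ preserves all colimits of presheaves, and so does $\Pi_!$.

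Next we define a comparison map. The space $\Pi_! Y(X)$ is the colimit of $Y(Z)$ over the pairs consisting of $Z \in \Span(T)$ and a span from $X$ to $\Pi Z$. In a flag, the map $V_s \times T \cong U_{ss} \to U_{0s}$ is adjoint to a map $V_s \to \Pi U_{0s}$. So a flag $\sigma$ determines a span
\begin{align*}
\theta_\sigma = (X \leftarrow V_s \to \Pi U_{0s}).
\end{align*}
Condition (ii) says that $V_b \cong V_a \times_{\Pi U_{aa}} \Pi U_{ab}$. Consequently
\begin{align*}
V_s \cong V_{\alpha(r)} \times_{\Pi U_{\alpha(0)\alpha(r)}} \Pi U_{\alpha(0)s},
\end{align*}
which means that $\theta_{\alpha^*\sigma}$ followed by $\Pi$ of~\eqref{eq:lambda} is $\theta_\sigma$. The spans $\theta_\sigma$ are likewise compatible with spans in $X$. All these identifications are the canonical ones between iterated fiber products and sets of sections, so they are coherent. Hence $(\sigma,u) \mapsto (U_{0s}, \theta_\sigma, u)$ defines a natural map
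\begin{align*}
\theta : |\EE_\bullet(Y)| \to \Pi_! Y.
\end{align*}
It suffices to show that $\theta$ is an equivalence at each $X$ when $Y$ is represented by some $Z$.

Let $\GG_m$ be the groupoid of $m$-flags of type $N^T$ over $X$ equipped with a map $U_{0m} \to Z$ over $T$. Reindexing makes $\GG_m$ contravariant for those maps in $\Delta$ that preserve the largest element. Now a label on an $s$-flag is a span $U_{0s} \leftarrow W \to Z$. By Lemma~\ref{lem:row} we can extend the flag to an $(s+1)$-flag with $U_{0,s+1} = W$, and so
\begin{align*}
\EE_s(Y)(X) \simeq \GG_{s+1}.
\end{align*}
By (i), the label of $\alpha^*\sigma$ is $U_{\alpha(0)\alpha(r)} \leftarrow U_{\alpha(0),s+1} \to Z$. Thus $\alpha$ acts as its extension $[r+1] \to [s+1]$ that sends $r+1$ to $s+1$. It follows that $\EE_\bullet(Y)(X)$ has an augmentation to $\GG_0$ with extra degeneracies. By Lemma~6.1.3.16 of~\cite{Lur}, its realization is $\GG_0$.

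An object of $\GG_0$ consists of a map $V \to X$ and a map $V \times T \to Z$ over $T$. This is a span from $X$ to $\Pi Z$, so $\GG_0 \simeq \Pi_! Y(X)$. The augmentation sends a flag to $X \leftarrow V_{s+1} \to \Pi Z$. Since $V_{s+1} \cong V_s \times_{\Pi U_{0s}} \Pi W$, the augmentation is $\theta$.
\end{proof}

We turn to symmetric powers. Let $\Gamma = G \times \Sigma_n$, with projection $q : \Gamma \to G$, and let $\mathbf{n}$ be the $\Gamma$-set $\{1,\dots,n\}$. Let $\FF$ be the family of subgroups of $\Gamma$ on which $q$ is injective. We define a colimit preserving functor from $\Gamma$-spectra to $G$-spectra by
\begin{align*}
\Theta(Z) \defeq (E\FF_+ \wedge Z)^{\Sigma_n}.
\end{align*}
For a $G$-Mackey functor $\uM$, put $\uM' \defeq \upi_0 (q^* \HH\uM)$. We also regard $\uM'$ as a constant Mackey functor over $\mathbf{n}$.

\begin{lem}\label{lem:reduce}
There are natural equivalences
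\begin{align*}
\PP^n(\HH\uM) \simeq \Theta \big( N^{\mathbf{n}} \HH\uM' \big) \quad \text{and} \quad
\KK\EE^{\PP^n}_\bullet(\uM) \simeq \Theta \big( \KK\EE^{N^{\mathbf{n}}}_\bullet(\uM') \big).
\end{align*}
\end{lem}
\begin{proof}
The derived symmetric power of $Y$ is $E\FF_+ \wedge_{\Sigma_n} Y^{\wedge n}$ (Appendix~B of~\cite{HHR}). The Adams isomorphism (Section~II.7 of~\cite{LMS}, or~\cite{RV}) identifies the orbits of a $\Sigma_n$-free spectrum with its fixed points. Hence $\PP^n(Y) \simeq \Theta((q^*Y)^{\wedge \mathbf{n}})$. The restriction of $q^*\HH\uM$ to a subgroup in $\FF$ is a restriction of $\HH\uM$, so it is Eilenberg MacLane. Thus $q^*\HH\uM \to \HH\uM'$ is an equivalence on each subgroup in $\FF$, and so is its $\mathbf{n}$-indexed smash power. This gives the first equivalence. We also see that
\begin{align}\label{eq:labels}
\uM'(U) \cong \uM(U/\Sigma_n)
\end{align}
for $\Sigma_n$-free finite $\Gamma$-sets $U$, compatibly with restrictions and transfers.

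Let $\EE'_\bullet \subseteq \EE^{N^{\mathbf{n}}}_\bullet(\uM')$ consist of the flags in which $V_0$, and hence every entry, is $\Sigma_n$-free. Under~\eqref{eq:free}, the inclusion in level $s$ is $P$ of the projection $E\FF \times B_s \to B_s$. By Lemma~\ref{lem:bpq}, both of the simplicial maps
\begin{align*}
\KK\EE'_\bullet \longleftarrow E\FF_+ \wedge \KK\EE'_\bullet \longrightarrow E\FF_+ \wedge \KK\EE^{N^{\mathbf{n}}}_\bullet(\uM')
\end{align*}
are levelwise equivalences. Taking $\Sigma_n$-fixed points amounts to evaluating on $\Gamma$-sets $X$ with trivial $\Sigma_n$-action.

It remains to show that, for such $X$, passage to $\Sigma_n$-orbits is an equivalence $\EE'_\bullet(X) \to \EE^{\PP^n}_\bullet(\uM)(X)$. The functor
\begin{align*}
V \mapsto \big( (V \times \mathbf{n})/\Sigma_n \to V/\Sigma_n \big)
\end{align*}
is an equivalence from the groupoid of $\Sigma_n$-free finite $\Gamma$-sets to the groupoid of $G$-maps of type $\PP^n$. Its inverse takes the set of orderings of the fibers. For each such $V$, passage to orbits is an equivalence $\Fin_\Gamma/V \to \Fin_G/(V/\Sigma_n)$, so it preserves and reflects pullbacks and exponential diagrams. The labels correspond by~\eqref{eq:labels}. Passage to orbits commutes with reindexing and with spans in $X$, so the proof is complete.
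\end{proof}

We can now describe the whole spectrum.

\begin{thm}\label{thm:model}
For $F = N^T$ or $F = \PP^n$ there is an equivalence of $G$-spectra, natural in $\uM$,
\begin{align*}
F(\HH\uM) \simeq |\KK\EE^F_\bullet(\uM)|.
\end{align*}
Thus, for all $i \geq 0$, the group $\upi_i F(\HH\uM)(X)$ is the $i$'th $K$-group of the simplicial symmetric monoidal groupoid of labelled flags of type $F$ over $X$. Composition induces the transfers, and pullback induces the restrictions.
\end{thm}
\begin{proof}
Realizations of product preserving presheaves are computed pointwise, and $\KK$ preserves them because it is a left adjoint. So the case $F = N^T$ follows from Theorem~\ref{thm:chll} and Proposition~\ref{prop:kan}. For $F = \PP^n$, apply $\Theta$ to the equivalence for $N^{\mathbf{n}}$ and $\uM'$, and use Lemma~\ref{lem:reduce}.
\end{proof}

Call a labelled flag \emph{connected} if $V_0$ is an orbit. Every labelled flag is the disjoint union of its \emph{components}, the parts lying over the orbits of $V_0$. Hence $\EE^F_s(\uM)(X)$ is the free symmetric monoidal groupoid on its connected objects, and the ordinary Barratt--Priddy--Quillen theorem~\cite{Seg} gives
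\begin{align}\label{eq:wedge}
\KK\EE^F_s(\uM)(X) \simeq \bigvee_{[\sigma,u]} \Sigma^\infty B\Aut(\sigma,u)_+,
\end{align}
where the wedge is over isomorphism classes of connected objects.

\begin{cor}\label{cor:ss}
Fix $X$, and write $\EE_s$ for $\EE^F_s(\uM)(X)$.
\begin{enumerate}[(i)]
\item There is a first quadrant spectral sequence
\begin{align*}
E^1_{s,t} = \bigoplus_{[\sigma,u]} \pi_t \Sigma^\infty B\Aut(\sigma,u)_+ \Longrightarrow \upi_{s+t} F(\HH\uM)(X),
\end{align*}
with the sum taken over the connected objects of $\EE_s$. The group $E^2_{0,0}$ is the one presented in Theorem~\ref{thm:ullman}.
\item The fundamental Picard groupoid of $F(\HH\uM)(X)$ is the universal Picard groupoid equipped with a symmetric monoidal functor $f$ from $\EE_0$ and a monoidal isomorphism $\psi : f d_1 \cong f d_0$ on $\EE_1$ such that $\psi d_1 = \psi d_0 \circ \psi d_2$ on $\EE_2$. The automorphism group of its unit is $\upi_1 F(\HH\uM)(X)$.
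\end{enumerate}
\end{cor}
\begin{proof}
For (i), filter the realization by skeleta and use~\eqref{eq:wedge}. The two faces of a labelled $1$-flag are the two sides of the relation in Theorem~\ref{thm:ullman}. For (ii), the groupoid of maps from the realization to a Picard groupoid $\mathcal{Q}$ is the limit of the cosimplicial groupoid of symmetric monoidal functors $\EE_\bullet \to \mathcal{Q}$. This limit is the groupoid of pairs $(f,\psi)$ as in the statement.
\end{proof}

\section{An Algebraic Description}\label{sec:chain}

In this section we pass from $K$-theory to a chain complex. Let $C_{s,t}(X)$ be the free abelian group on the strings
\begin{align*}
(\sigma_0,u_0) \xrightarrow{\cong} \dots \xrightarrow{\cong} (\sigma_t,u_t)
\end{align*}
of connected objects of $\EE^F_s(\uM)(X)$. A string of arbitrary objects determines an element of $C_{s,t}(X)$, namely the sum of its components. The simplicial operators in $t$ are those of the nerve. An operator $\alpha$ in $s$ sends a string $c$ to the sum of the components of $\alpha^* c$. For any string $c$ with components $c_j$, the components of $\alpha^* c$ are exactly those of the $\alpha^* c_j$. Hence $C_{\bullet,\bullet}(X)$ is a bisimplicial abelian group.

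\begin{definition}\label{def:H}
We define $\uH^F_i(\uM)(X)$ to be the $i$'th homology group of the total complex of $C_{\bullet,\bullet}(X)$. Composition and pullback in $X$ induce its transfers and restrictions.
\end{definition}

\begin{prop}\label{prop:homology}
There is a natural isomorphism
\begin{align*}
\uH^F_i(\uM)(X) \cong H_i\big(F(\HH\uM)(X);\ZZ\big) = \upi_i\big(\HH\ZZ \wedge F(\HH\uM)\big)(X).
\end{align*}
\end{prop}
\begin{proof}
The spectrum $\KK\EE^F_s(\uM)(X)$ comes from the following Segal $\Gamma$-space. Its $m$'th term is the nerve of the groupoid of labelled flags over $X$ with a $G$-invariant function $V_0 \to \{1,\dots,m\}$. A based map acts by composition, discarding the part of the flag that is sent to the base point. Summing the components over each of $1,\dots,m$ gives a map to the $\Gamma$-space $m \mapsto C_{s,\bullet}(X)^{\oplus m}$. This map is strictly natural in $[s]$, and commutes with composition and pullback in $X$. It induces
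\begin{align*}
\HH\ZZ \wedge \KK\EE^F_s(\uM)(X) \to \HH C_{s,\bullet}(X).
\end{align*}
Let $B$ be the nerve of the groupoid of connected objects. Under~\eqref{eq:wedge}, the map above is the standard equivalence $\HH\ZZ \wedge B_+ \simeq \HH(\ZZ[B])$. Now realize in $s$ and apply Theorem~\ref{thm:model}.
\end{proof}

We therefore have a Hurewicz map $h : \upi_i F(\HH\uM) \to \uH^F_i(\uM)$. To split it we require one lemma. For a $G$-spectrum $Y$, call a class in $\pi_0^K Y$ \emph{extendable} if the corresponding map $S \to Y^K$ extends over $S \to \HH\ZZ$. The extendable classes form a sub-Mackey functor of $\upi_0 Y$, and maps of $G$-spectra preserve them.

\begin{lem}\label{lem:extend}
If $T$ has an orbit of size prime to $p$, then the unit $1 \in \pi_0^G (\HH\ZZ^{\wedge T})_{(p)}$ is extendable.
\end{lem}
\begin{proof}
Let $A(G)$ be the Burnside ring, and let $\phi_L : A(G) \to \ZZ$ count $L$-fixed points. The elements $a \in A(G)_{(p)}$ for which $a \cdot 1$ is extendable form an ideal $\mathfrak{a}$. By Dress~\cite{Dre}, each maximal ideal of $A(G)_{(p)}$ is the kernel of $\phi_L$ modulo $p$, for some subgroup $L$ with no nontrivial $p$-group quotient. Fix such an $L$. It suffices to find $a \in \mathfrak{a}$ with $\phi_L(a)$ prime to $p$.

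Let $K/L$ be a Sylow $p$-subgroup of $N_G(L)/L$. Dress's idempotent $e \in A(K)_{(p)}$ associated to $L$ has $\phi_{K'}(e) = 1$ if $K' \supseteq L$, and $\phi_{K'}(e) = 0$ otherwise. Hence
\begin{align*}
\phi_L(t_K^G e) = [N_G(L) : K],
\end{align*}
which is prime to $p$. So we need only show that the class $e \cdot 1$ in $\pi_0^K (\HH\ZZ^{\wedge T})_{(p)}$ is extendable.

By hypothesis, $T$ contains a $K$-orbit $O$ of size prime to $p$. The $p$-group $K/L$ permutes the $L$-orbits in $O$ transitively, so their number is a power of $p$ dividing $|O|$. Thus $L$ is transitive on $O$. Consider the functor from ordinary spectra to $K$-spectra given by
\begin{align*}
\Psi(Z) \defeq e \cdot (Z^{\wedge O})_{(p)}.
\end{align*}
It preserves sifted colimits and the zero object. By the distributive law, $(Z \vee Z')^{\wedge O}$ is the wedge of $Z^{\wedge O}$, $(Z')^{\wedge O}$, and spectra induced from the stabilizers of the nonempty proper subsets of $O$. These stabilizers do not contain $L$, so $e$ restricts to zero on them. Hence $\Psi$ preserves finite wedges, and therefore all colimits.

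It follows that $\Psi(Z) \simeq Z \wedge \Psi(S)$ naturally in $Z$. Every class in the image of $\Psi(S) \to \Psi(\HH\ZZ)$ is then extendable, and in particular so is $e \cdot 1 \in \pi_0^K (\HH\ZZ^{\wedge O})_{(p)}$. Finally, apply the $K$-map $\HH\ZZ^{\wedge O} \to \HH\ZZ^{\wedge T}$ that inserts the unit in the remaining factors.
\end{proof}

\begin{thm}\label{thm:algebraic}
Let $p$ be a prime, and localize all groups at $p$.
\begin{enumerate}[(i)]
\item The map $h : \upi_i F(\HH\uM) \to \uH^F_i(\uM)$ is an isomorphism for $i < 2p-3$, and is surjective for $i = 2p-3$.
\item Suppose that $p \nmid d(F)$. Then for every $i$, the map $h$ has a left inverse as a map of Mackey functors, natural in $\uM$. The image of $h$ consists of the classes whose reductions modulo $p$ are annihilated by all Steenrod operations of positive degree. Moreover, for each $X$,
\begin{align*}
\uH^F_i(\uM)(X) \cong \bigoplus_{j=0}^{i} H_{i-j}\big(\HH\ZZ;\, \upi_j F(\HH\uM)(X)\big).
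\end{align*}
\end{enumerate}
\end{thm}
\begin{proof}
Localize all spectra at $p$. The fiber of $S \to \HH\ZZ$ has no homotopy below degree $2p-3$, and $F(\HH\uM)(X)$ is connective. This proves (i).

For (ii), first let $F = N^T$. The unit of $\HH\uA$ is extendable, since the fixed point spectra of $\HH\uA$ are Eilenberg MacLane. So Lemma~\ref{lem:extend} gives unit preserving maps $\HH\ZZ \to \HH\ZZ^{\wedge T} \to N^T \HH\uA$. The composite
\begin{align*}
\HH\ZZ \wedge N^T \HH\uM \to N^T \HH\uA \wedge N^T \HH\uM \simeq N^T(\HH\uA \wedge \HH\uM) \to N^T \HH\uM
\end{align*}
is natural in $\uM$, and is left inverse to $N^T\HH\uM \to \HH\ZZ \wedge N^T\HH\uM$. For $F = \PP^n$, the $\Gamma$-set $\mathbf{n}$ is an orbit of size prime to $p$. We apply $\Theta$ to the left inverse for $N^{\mathbf{n}}\HH\uM'$ and use Lemma~\ref{lem:reduce}. This is legitimate because $\Theta$ preserves colimits, and so commutes with localization and with smashing with $\HH\ZZ$.

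Thus $F(\HH\uM)(X)$ is a retract of an $\HH\ZZ$-module, and hence a wedge of Eilenberg MacLane spectra. This gives the direct sum formula. It also reduces the description of the image to the case of a spectrum $\HH B$, with $B$ a $p$-local abelian group. Here $h$ is onto in degree zero, and we must show that no nonzero class of positive degree satisfies the stated condition.

The group $H_j(\HH B;\ZZ) \cong H_j(\HH\ZZ;B)$ is zero for $j = 1$. For $j > 1$ it is killed by $p$, because $H_j(\HH\ZZ;\ZZ_{(p)})$ is killed by $p$ for all $j > 0$ (see~\cite{Car}). Hence reduction modulo $p$ is injective in positive degrees. Now $\HH B \simeq \HH\ZZ \wedge SB$, with $SB$ a Moore spectrum. So the comodule $H_*(\HH B;\Fp)$ is coinduced from the comodule $H_*(SB;\Fp)$ over the exterior coalgebra dual to the Bockstein. Its primitive elements therefore lie in degrees $0$ and $1$, as required.
\end{proof}

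\emph{Remark:} When the homology groups are finitely generated, the formula in (ii) determines the homotopy groups recursively from the chain complex alone.

\emph{Remark:} For $G$ trivial and $n = 1$, our complex computes the stable homology of Eilenberg MacLane spaces, as does MacLane's cubical construction. In general, $\HH\ZZ \wedge F(\HH\uM)$ is a derived Mackey functor of the kind introduced by Kaledin~\cite{Kal}.

\section{Primes Dividing the Index}\label{sec:sharp}

In this section we show that the hypotheses of Theorem~\ref{thm:algebraic} are needed. Let $\alpha_1$ generate $\pi_{2p-3}(S)_{(p)} \cong \ZZ/p$. When $p = 2$ this is $\eta$, and we write $P^1$ for $Sq^2$. Hahn and Wilson~\cite{HW} observe that $\eta$ is nonzero in the fixed points of $N_e^{C_2}\HH\mathbb{F}_2$. The next lemma is a general form of this phenomenon.

\begin{lem}\label{lem:alpha}
If $p$ divides the size of every orbit of $T$, then $\alpha_1 \cdot 1$ is nonzero in $\pi^G_{2p-3} N^T \HH\uA$.
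\end{lem}
\begin{proof}
Let $Y = (N^T\HH\uA)^G$. The underlying spectrum of $N^T\HH\uA$ is $\bigwedge_{T} \HH\ZZ$, with $G$ permuting the factors. The restriction map $\rho : Y \to \bigwedge_T \HH\ZZ$ satisfies $g\rho \simeq \rho$ for all $g \in G$. Let $\iota$ be the fundamental class of $\HH\ZZ$. Since the Bockstein of $\iota$ vanishes, the Cartan formula gives
\begin{align*}
P^1(\iota^{\otimes T}) = \sum_{t \in T} \kappa_t
\end{align*}
in mod $p$ cohomology, where $\kappa_t$ has $P^1\iota$ in position $t$ and $\iota$ elsewhere. The class $\rho^*\kappa_t$ depends only on the orbit of $t$. Hence $P^1 \rho^*(\iota^{\otimes T}) = 0$.

The Postnikov section $\tau_{\leq 2p-3} S_{(p)}$ is the fiber of the map $P^1$ from $\HH\ZZ_{(p)}$ to $\Sigma^{2p-2}\HH\Fp$. So $\rho^*(\iota^{\otimes T})$ lifts to a map $Y \to \tau_{\leq 2p-3} S_{(p)}$. This map sends $1$ to $1$, and therefore sends $\alpha_1 \cdot 1$ to $\alpha_1 \neq 0$.
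\end{proof}

Symmetric powers have an obstruction even when the group is trivial.

\begin{lem}\label{lem:margolis}
If $p \mid n$, then $D = (\HH\Fp^{\wedge n})_{h\Sigma_n}$ is not a wedge of Eilenberg MacLane spectra.
\end{lem}
\begin{proof}
We use mod $p$ homology and cohomology. The Milnor operation $Q_1$ acts as a derivation with square zero, and $H_*\HH\ZZ$ contains a class $\tau$ with $Q_1\tau = 1$. So in the homology of an $\HH\ZZ$-module, every $Q_1$-cycle $c$ is a boundary: $c = Q_1(\tau c)$. We exhibit a cycle in $H_*D$ that is not a boundary.

Let $\ell$ be the Adams summand of $p$-local connective $K$-theory $ku$. The boundary maps for multiplication by $p$ and by $v_1$ give
\begin{align*}
\HH\Fp \to \Sigma\HH\ZZ_{(p)} \to \Sigma^{2p}\ell \to \Sigma^{2p}ku.
\end{align*}
The resulting class $y \in H^{2p}\HH\Fp$ is a unit multiple of $Q_1Q_0$, so it is nonzero. Write $D_n$ for the extended power. Since $D_nS^{2p}$ is the Thom spectrum of a complex vector bundle, it has a Thom class in $ku$. Together with the $E_\infty$ structure of $ku$, this gives
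\begin{align*}
D \to D_n(\Sigma^{2p}ku) \to D_nS^{2p} \wedge D_n ku \to \Sigma^{2pn} ku \wedge ku \to \Sigma^{2pn}ku.
\end{align*}
Let $z \in H^{2pn}D$ be the pullback of the fundamental class of $ku$. Then $z$ restricts to $y^{\otimes n}$ on $\HH\Fp^{\wedge n}$. Also $Q_1z = 0$, since $Q_1$ kills that fundamental class.

Choose $x \in H_{2p}\HH\Fp$ with $\langle y,x \rangle = 1$, and let $c \in H_*D$ be the image of $x^{\otimes n}$. As $x$ has even degree, the $n$ terms of $Q_1(x^{\otimes n})$ have the same image in $H_*D$. Hence $Q_1c = 0$. But $\langle z,c \rangle = 1$ and $Q_1z = 0$, so $c$ is not a boundary.
\end{proof}

\begin{thm}\label{thm:sharp}
The following are equivalent for a prime $p$.
\begin{enumerate}[(i)]
\item $p$ does not divide $d(F)$.
\item The map $h$ is $p$-locally split injective in all degrees, for all $\uM$.
\item $F(\HH\uM)(X)_{(p)}$ is a wedge of Eilenberg MacLane spectra, for all $\uM$ and $X$.
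\end{enumerate}
Suppose that $p \mid d(F)$, and that $F = N^T$ or $p$ divides $|G|$. Then there is a represented Mackey functor $\uM$ for which $h$ is not $p$-locally injective in degree $2p-3$.
\end{thm}
\begin{proof}
We prove the last statement first. Multiples of $\alpha_1$ have trivial Hurewicz image, so for $F = N^T$ it follows from Lemma~\ref{lem:alpha}.

Let $F = \PP^n$, with $p$ dividing both $n$ and $|G|$. Choose a subgroup $K$ of order $p$ and a free $K$-set $T$ with $n$ elements. Write $\CC = \bigvee_{m \geq 0} \PP^m$ for the free commutative ring functor. As in Section~4 of~\cite{Ull}, the graded equivalence $\CC(Y)^{\wedge T} \simeq \CC(T_+ \wedge Y)$ exhibits $Y^{\wedge T}$ as a retract of $\PP^n(T_+ \wedge Y)$, for any $K$-spectrum $Y$. Let $\uM$ be represented by $G \times_K T$. Then $T_+ \wedge \HH\uA$ is a retract of $\Res^G_K \HH\uM$. Hence $(\HH\uA)^{\wedge T}$ is a retract of $\Res^G_K \PP^n(\HH\uM)$, and Lemma~\ref{lem:alpha} shows that $h$ has a kernel at $G/K$.

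Theorem~\ref{thm:algebraic} shows that (i) implies (ii). Any spectrum with split injective Hurewicz map is a wedge of Eilenberg MacLane spectra, so (ii) implies (iii). Finally, suppose that $p \mid d(F)$. For $F = N^T$, (iii) fails because $h$ has a kernel. For $F = \PP^n$, it fails for the constant Mackey functor $\underline{\mathbb{F}}_p$ and $X = G/e$, by Lemma~\ref{lem:margolis}.
\end{proof}

\emph{Remark:} For $F = \PP^n$ with $p$ dividing $n$ but not $|G|$, we have not determined the first degree in which $h$ fails to split.

\section{Norms and the Stable Homotopy Groups of Spheres}\label{sec:stems}

The spectral sequence of Corollary~\ref{cor:ss} starts from the stable homotopy of classifying spaces of finite groups. One might hope that this always cancels to leave something simpler, as it does when $p \nmid d(F)$. In this section we show that every such group of positive degree, localized at $p$, occurs as a summand of the answer.

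Fix a finite group $H$ and a prime $p$. We work in $H$-spectra, and let $R \defeq \HH(\uA/p)$, which is an $E_\infty$-algebra. An $H$-spectrum is \emph{$k$-truncated} if $\upi_i = 0$ for $i > k$, and \emph{$k$-connective} if $\upi_i = 0$ for $i < k$. For a finite group $Q$, let $J_Q$ be the fiber of the unit
\begin{align*}
S \to R^{\wedge Q}.
\end{align*}
We regard it as a diagram of $H$-spectra indexed by $BQ$, with $Q$ permuting the factors. For a space $B$ with a map to $BQ$, we write $\lim_B J_Q$ for the limit of the restricted diagram.

Now let $E$ be a finite $p$-group. Choose a finite wedge of circles $B_E$ and a based map $B_E \to BE$ that is onto on fundamental groups. For any $H$-spectrum $W$ with an action of $E$, evaluation at the base point gives a map $\ev : \lim_{B_E} W \to W$, and
\begin{align}\label{eq:invariant}
g \circ \ev \simeq \ev \quad \text{for all } g \in E.
\end{align}
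Multiplication along the fibers of $Q \times E \to Q$ gives a $(Q \times E)$-equivariant map $\mu : J_{Q \times E} \to J_Q$, where $E$ acts trivially on the target.

\begin{lem}\label{lem:step}
Let $B$ be a finite complex of dimension $b$ over $BQ$, and let $L$ be a $k$-truncated $R$-module. Suppose that $|E| > k+b+1$. Then for any map $c : \lim_B J_Q \to L$ of $H$-spectra, the composite below is null.
\begin{align*}
\textstyle \lim_{B \times B_E} J_{Q \times E} \xrightarrow{\ev} \lim_B J_{Q \times E} \xrightarrow{\mu} \lim_B J_Q \xrightarrow{c} L
\end{align*}
\end{lem}
\begin{proof}
Put $W = \lim_B J_{Q \times E}$, with its action of $E$. The multiplication of $R$ splits the left $R$-module $R \wedge R$ as $R \vee \overline{R}$, where the first summand is $R \wedge S$ and $\overline{R} \simeq R \wedge (R/S)$. Since $\upi_0 S \to \upi_0 R$ is onto, $\overline{R}$ is $1$-connective. Extension of scalars to $R$ is symmetric monoidal. Writing $\otimes$ for the smash product over $R$, we therefore have a $(Q \times E)$-equivariant splitting
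\begin{align*}
R \wedge J_{Q \times E} \simeq \bigvee_{\emptyset \neq D \subseteq Q \times E} \Sigma^{-1} \overline{R}^{\otimes D}.
\end{align*}
For a nonempty subset $A \subseteq E$, the wedge of the terms for which $D$ projects onto $A$ is preserved by $Q$. Let $W_A$ be its limit over $B$. Since $B$ is finite, $\lim_B$ commutes with smashing with $R$. So $R \wedge W \simeq \bigvee_A W_A$, and
\begin{align*}
[W,L] \cong \bigoplus_{\emptyset \neq A \subseteq E} [W_A, L]_R.
\end{align*}
The group $E$ permutes these summands by translating $A$.

Write $c\mu = \sum_A c_A$ accordingly. The module $W_A$ is $(|A|-1-b)$-connective, so our hypothesis on $|E|$ gives $c_E = 0$. The class $c\mu$ is $E$-invariant, so $E$ permutes the classes $c_A$. By~\eqref{eq:invariant}, the composite $c_A \circ \ev$ then depends only on the orbit of $A$. A nonempty proper subset of $E$ is not translation invariant, so the size of its orbit is divisible by $p$. Since $p$ acts as zero on $L$, we conclude that $c\mu \circ \ev = 0$.
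\end{proof}

\begin{prop}\label{prop:factor}
Let $Y = Y_s \to \dots \to Y_0 \to Y_{-1} = 0$ be a tower of $H$-spectra in which each fiber underlies a $k$-truncated $R$-module. Let $E$ be a $p$-group with $|E| > k+s$, and let $Q$ be a finite group having $E^s$ as a direct factor. Then every map $y : S \to Y$ factors through the unit
\begin{align*}
S \to (N_H^{H \times Q} R)^Q.
\end{align*}
\end{prop}
\begin{proof}
Put $Z_j \defeq \lim_{(B_E)^j} J_{E^j}$. Let $\epsilon_j : Z_j \to J_{E^j} \to S$ be given by evaluation at the base point. The maps $\mu \circ \ev : Z_{j+1} \to Z_j$ commute with the maps $\epsilon$. Let $y_j : S \to Y_j$ be induced by $y$. We show by induction that $y_j\epsilon_j$ is null.

Since $Y_0$ is an $R$-module, $y_0$ extends over $R$, so it vanishes on the fiber $Z_0$ of $S \to R$. Suppose that $j < s$ and that $y_j\epsilon_j$ is null. Then $y_{j+1}\epsilon_j$ lifts to a map $c$ from $Z_j$ to the fiber of $Y_{j+1} \to Y_j$. The complex $(B_E)^j$ has dimension $j$, and $|E| > k+j+1$. So $c \circ \mu \circ \ev$ is null by Lemma~\ref{lem:step}, and hence $y_{j+1}\epsilon_{j+1}$ is null.

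Put $Q' = E^s$, and consider the cofiber sequence
\begin{align*}
(J_{Q'})^{hQ'} \to S^{hQ'} \to (R^{\wedge Q'})^{hQ'}.
\end{align*}
The composite $(J_{Q'})^{hQ'} \to S^{hQ'} \to S$ factors through $\epsilon_s$. Hence $S^{hQ'} \to S \xrightarrow{y} Y$ extends over $(R^{\wedge Q'})^{hQ'}$. Since $S \to S^{hQ'} \to S$ is the identity, $y$ factors through the unit of $(R^{\wedge Q'})^{hQ'}$.

Finally, the underlying $H$-spectrum with $Q$-action of $N_H^{H \times Q}R$ is $R^{\wedge Q}$. So there are unit preserving maps
\begin{align*}
(N_H^{H \times Q}R)^Q \to (R^{\wedge Q})^{hQ} \to (R^{\wedge Q})^{hQ'} \to (R^{\wedge Q'})^{hQ'},
\end{align*}
the last being multiplication along the projection $Q \to Q'$.
\end{proof}

We can now find the stable stems. Recall that $\pi_i^H(S)$ is finite for $i > 0$; we identify its localization at $p$ with its $p$-primary subgroup.

\begin{thm}\label{thm:stems}
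Let $H$ be a finite group, $p$ a prime and $k \geq 1$. For all sufficiently large $r$, with $G = H \times (C_p)^r$, inflation followed by the unit gives split injections
\begin{align*}
\pi_i^H(S)_{(p)} \to \pi_i^G N_H^G \HH(\uA/p), \qquad 0 < i \leq k.
\end{align*}
\end{thm}
\begin{proof}
Choose $a \geq 1$ so that $p^a$ kills the $p$-primary torsion in $\pi_i^H S$ for all $i \leq k$. For $0 < i \leq k$ we then have an exact sequence
\begin{align*}
0 \to \pi_i^H(S)_{(p)} \to \pi_i^H(S/p^{2a}) \to \pi_{i-1}^H(S)[p^{a}] \to 0.
\end{align*}
Consider the map $S/p^a \to S/p^{2a}$ of degree $p^a$ on the bottom cell and degree $1$ on the top cell. On $\pi_i^H$ it kills the classes coming from the bottom cell. So it factors through $\pi_{i-1}^H(S)[p^a]$, and splits the sequence.

Let $Y = \tau_{\leq k}(S/p^{2a})$. We have shown that the evident map $y : S \to Y$ is split injective on $\pi_i^H(S)_{(p)}$ for $0 < i \leq k$. The homotopy Mackey functors of $Y$ are killed by a power of $p$. Hence its Postnikov tower refines to a finite tower whose fibers have the form $\Sigma^j\HH\underline{V}$, with $j \leq k$ and $p\underline{V} = 0$. These are $k$-truncated $R$-modules. We apply Proposition~\ref{prop:factor} with $E$ elementary abelian. For large $r$, it shows that $\pi_i^H(y)$ factors through the map in the statement, which is therefore split injective.
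\end{proof}

\begin{cor}\label{cor:stems}
Let $\uM$ be an $H$-Mackey functor through which the projection $\uA \to \uA/p$ factors. For $G$ and $i$ as in Theorem~\ref{thm:stems}, the group $\pi_i^H(S)_{(p)}$, and hence $\pi_i(\Sigma^\infty BH_+)_{(p)}$, is a direct summand of both
\begin{align*}
\pi_i^G N_H^G \HH\uM \quad \text{and} \quad \pi_i^G \PP^{p^r}(\HH\Ind_H^G\uM).
\end{align*}
For $H$ trivial, this applies to every abelian group $M$ with $pM \neq M$.
\end{cor}
\begin{proof}
The unit of $N_H^G\HH(\uA/p)$ factors through $N_H^G\HH\uM$. The latter is a retract of $\PP^{[G:H]}(\HH\Ind_H^G\uM)$, by Section~3 of~\cite{Ull}. The statement about $BH$ follows from the tom Dieck splitting.
\end{proof}

Proposition~\ref{prop:factor} also bounds the rank needed to detect a given element.

\begin{cor}\label{cor:adams}
Let $x \in \pi_k(S)$ have mod $p$ Adams filtration at most $s$. Then $x$ has nonzero image in $\pi_k^Q N_e^Q\HH\Fp$ for $Q = (C_p)^r$, provided that
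\begin{align*}
r \geq s \lceil \log_p(k+s+1) \rceil.
\end{align*}
\end{cor}
\begin{proof}
Take $H$ trivial. Let $I$ be the fiber of $S \to \HH\Fp$, and put $Y_j = \tau_{\leq k}(S/I^{\wedge(j+1)})$. The hypothesis says that $x$ is nonzero in $\pi_k Y_s$. The fiber $L_j$ of $Y_j \to Y_{j-1}$ is $k$-truncated, and the natural map $\HH\Fp \wedge I^{\wedge j} \to L_j$ is surjective on homotopy groups. The source is a wedge of suspensions of $\HH\Fp$, so some wedge summand of it maps to $L_j$ by an equivalence. Thus $L_j$ underlies an $\HH\Fp$-module. Now apply Proposition~\ref{prop:factor} with $E$ elementary abelian of rank $\lceil \log_p(k+s+1) \rceil$.
\end{proof}

\emph{Remark:} The factor $s$ in this bound cannot be removed. Filter $\pi_0^Q N_e^Q\HH\Fp$ by the transfers from subgroups of order at most $p^j$, for $0 \leq j \leq r$. Each subquotient is a quotient of a sum of groups $\pi_0\Phi^K N_e^Q\HH\Fp \cong \Fp$. Hence $p^{r+1} = 0$, and the element $p^s$, of Adams filtration $s$, requires $r \geq s$. We do not know whether the logarithmic factor is needed.

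\end{document}
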